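\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathcal X}
\newcommand{\wtx}{\widetilde X}
\newcommand{\gd}[1]{\gamma d(#1)}
\newcommand{\ad}[1]{\alpha d(#1)}
\newcommand{\vad}[1]{\widetilde{\alpha}d(#1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}

\title{Invariance of the $\Gamma$-dimension for K\"ahler threefolds\\
through the Albanese fibration}
\author{Claude}
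\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B.~Claudon proved that the $\Gamma$-dimension is locally constant in a family
of compact K\"ahler threefolds that are not of general type. We give a short
proof which uses neither the structure theorem of Campana and Zhang nor cycle
spaces. It follows one object through the family: the homomorphism from the
fundamental group of the general Albanese fibre to that of the manifold. The
argument also gives the invariance for all threefolds with an irregular finite
\'etale cover, including those of general type.
\end{abstract}

\begin{center}
{\Large Invariance de la $\Gamma$-dimension et fibration d'Albanese}
\end{center}
\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
B.~Claudon a montr\'e que la $\Gamma$-dimension est localement constante dans
les familles k\"ahl\'eriennes de dimension 3 qui ne sont pas de type
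g\'en\'eral. Nous en donnons une preuve courte, sans th\'eor\`eme de structure
ni espace des cycles. Elle couvre aussi toutes les vari\'et\'es de dimension 3
ayant un rev\^etement \'etale fini irr\'egulier.
\end{abstract}

\section*{Introduction}

Shafarevich asked whether the universal cover $\wtx$ of a projective manifold
$X$ is holomorphically convex; a counterexample has recently been announced
\cite{OAI26}. Convex or not, $\wtx$ always has a bimeromorphic substitute for
the Remmert reduction. Call an irreducible compact analytic subset $Z\subset X$
\emph{small} if the fundamental group of its normalisation has finite image in
$\pi_1(X)$. Equivalently, the irreducible components of its preimage in $\wtx$
are compact.

\begin{theo}[\cite{Ca94}; also \cite{Ko93} in the projective case]\label{gred}
A compact K\"ahler manifold $X$ has a meromorphic map
$\gamma_X:X\dashrightarrow\Gamma(X)$, its $\Gamma$-reduction, such that:
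\begin{enumerate}
\item $\gamma_X$ restricts to a proper submersion $X^0\to\Gamma^0$ between dense
Zariski open sets, with connected and small fibres;
\item every small subvariety through a very general\footnote{\emph{General}
means outside a proper analytic subset, and \emph{very general} outside a
countable union of such subsets. Compact manifolds and their covers are
connected.} point lies in the fibre through that point.
\end{enumerate}
\end{theo}

\begin{defi}
The \emph{$\Gamma$-dimension} of $X$ is $\gd X=\dim\Gamma(X)$. It is unchanged
by modifications and by finite \'etale covers. We write $\ad X$ for the
dimension of the image of the Albanese map, and $\vad X$ for the maximum of
$\ad{X'}$ over the finite \'etale covers $X'$ of $X$.
\end{defi}

A \emph{K\"ahler family} is a proper holomorphic submersion $\pi:\XX\to B$
between complex manifolds whose fibres $X_t$ are connected and K\"ahler. The
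total space need not be K\"ahler. The following problem goes back to Koll\'ar
\cite[18.4]{Ko95}; see also \cite{OKR02}.

\begin{conj}[{\cite[Conjecture 2]{Cl10}}]\label{conj}
In a K\"ahler family, $t\mapsto\gd{X_t}$ is locally constant.
\end{conj}

Our purpose is to give a simpler proof of the main theorem of \cite{Cl10}.

\begin{theo}[Claudon]\label{main}
Let $\XX\to B$ be a K\"ahler family of threefolds whose fibres are not of
general type. Then $t\mapsto\gd{X_t}$ is locally constant on $B$.
\end{theo}

We deduce it from a statement that holds in every dimension and whose proof
involves no classification.

\begin{theo}\label{trunc}
In any K\"ahler family, the integers $\vad{X_t}$ and
$$\min\big(\gd{X_t},\ \vad{X_t}+2\big)$$
are locally constant.
\end{theo}

For a threefold this minimum equals $\gd X$, unless $\gd X=3$ and $\vad X=0$.
Theorem \ref{main} follows once we know that this exception can occur only in
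general type (Proposition \ref{irregular}).

\medskip
The proof in \cite{Cl10} starts from the theorem of Campana and Zhang
\cite{CZ05}. Up to finite \'etale covers and bimeromorphic maps, that theorem
describes the threefolds with $\gd X=3$ and $\kappa(X)<3$ as smooth torus
fibrations. Each case of the description is then deformed in turn. The case
$\gd X=2$ requires a further semicontinuity theorem, obtained from relative
cycle spaces, a relative $\Gamma$-reduction and volume bounds in the universal
cover. None of these steps is needed here. Of the theory of threefolds we keep
only the older results that dispose of $\kappa\leq0$ (Theorem \ref{inputs}), on
which \cite{CZ05} also rests.

Two ideas come from \cite{Cl10}: the use of Siu's theorem, and that of the
relative Albanese map, which serves there when $\kappa=2$. Other borrowings are
indicated where they occur. Since \cite{Cl10}, Deng, Mese and Wang \cite{DMW24}
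have obtained results on Conjecture \ref{conj} in all dimensions, under
assumptions on the linear representations of $\pi_1$. We have not found a proof
of Theorem \ref{trunc} in the literature.\footnote{The earlier preprint
\cite{Cl07} announced Conjecture \ref{conj} for projective families and for all
threefolds. These claims are not retained in \cite{Cl10}, and \cite{DMW24}
treats them as open.}

\medskip
Section 1 recalls three facts on fibrations and shows that the general Albanese
fibre moves with the family. Section 2 reads the conditions $\gd X=\vad X$ and
$\gd X=\vad X+1$ on the fundamental group of that fibre, which proves Theorem
\ref{trunc}. Section 3 concludes in dimension three.

\section{Fibrations and fundamental groups}

\subsection{Three classical facts}

From now on $X$ is a compact K\"ahler manifold of dimension $n$. A
\emph{fibration} $f:X\to Y$ is a surjective holomorphic map with connected
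fibres onto a normal space. Over a dense Zariski open set
$U\subset Y_{\rm reg}$ it is a submersion, hence a $C^\infty$ bundle. For a
general fibre $F$, the homomorphism $\pi_1(F)\to\pi_1(X)$ is therefore
independent of $F$, up to isomorphisms of its source and target. Its image
$\pi_1(F)_X$ is a normal subgroup, because $\pi_1(f^{-1}(U))$ maps onto
$\pi_1(X)$. When we replace $X$ by a finite \'etale cover $X'$, we replace $f$
by the Stein factorisation of $X'\to Y$.

The first fact is the usual elimination of multiple fibres over a curve.

\begin{prop}[\cite{Ca98}]\label{exact}
If $Y$ is a curve, then after a finite \'etale cover of $X$ the sequence
$\pi_1(F)\to\pi_1(X)\to\pi_1(Y)\to1$ is exact.
\end{prop}

The second is the theorem of Siu and Beauville. Let $\Pi_g$ be the fundamental
group of a compact curve of genus $g$.

\begin{prop}[\cite{Si87}, \cite{Cat91}]\label{siu}
For every surjection $\varphi:\pi_1(X)\to\Pi_g$ with $g\geq2$, there is a
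fibration of $X$ onto a curve whose general fibre $F$ satisfies
$\pi_1(F)_X\subset\ker\varphi$.
\end{prop}

\begin{proof}
Take independent classes $u,v\in H^1(\Pi_g,\QQ)$ with $u\cup v=0$. By the
Castelnuovo--de Franchis theorem in Catanese's form \cite{Cat91}, the
independent classes $\varphi^*u,\varphi^*v$, whose product is zero, are pulled
back from a curve by a fibration. The subgroup $\varphi(\pi_1(F)_X)$ of $\Pi_g$
is finitely generated and normal, and it has infinite index since $u$ kills it.
It is therefore trivial \cite[Lemma 3.4]{Cat03}.
\end{proof}

The third is a weak form, in degree one, of Deligne's invariant cycle theorem
\cite[4.1.1]{De71}. That theorem is usually stated for algebraic varieties, so
we recall the K\"ahler argument. Its first half is due to Blanchard
\cite{Bl56}, and its second half is the classical construction of
differentials of the third kind.

\begin{prop}\label{invariant}
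If a non-zero class $w\in H^1(F,\RR)$ is invariant under $\pi_1(U)$, then the
restriction $H^1(X,\CC)\to H^1(F,\CC)$ is non-zero.
\end{prop}

\begin{proof}
Put $X^*=f^{-1}(U)$. By the Leray spectral sequence, the obstruction to
extending $w$ to $X^*$ lies in the kernel of $f^*:H^2(U,\RR)\to H^2(X^*,\RR)$.
This kernel is zero, as one sees by integrating along the fibres against a
power of a K\"ahler form. So $w$ extends to a class $\hat w\in H^1(X^*,\RR)$.

Let $D_k=\{s_k=0\}$ be the divisorial components of $X\setminus X^*$, and $r_k$
the period of $\hat w$ on a small loop around $D_k$. The exact sequence
$$H^1(X,\CC)\to H^1(X^*,\CC)\to\bigoplus_k\CC\,D_k\to H^2(X,\CC)$$
gives $\sum r_k[D_k]=0$. Choose hermitian metrics on the $\mathcal O_X(D_k)$. By
the $\partial\bar\partial$-lemma there is a smooth function $\phi$ on $X$ such
that $u=\phi+\sum r_k\log\|s_k\|^2$ is pluriharmonic on $X^*$. The closed
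holomorphic form $\sigma=\frac1{2\pi i}\partial u$ has period $r_k$ around
$D_k$, so $\hat w-[\sigma]$ extends to $X$. Its restriction to $F$ is non-zero,
because a non-zero real class is not of type $(1,0)$.
\end{proof}

\subsection{The Albanese fibration in a family}

The \emph{Albanese fibration} of $X$ is the Stein factorisation of its Albanese
map. Its general fibre $F$ has dimension $n-\ad X$. We denote by
$$\rho_X:\pi_1(F)\longrightarrow\pi_1(X)$$
the homomorphism induced by the inclusion.

\begin{lem}\label{move}
In a K\"ahler family, $\ad{X_t}$ and the isomorphism class of $\rho_{X_t}$ are
locally constant.
\end{lem}

\begin{proof}
The first assertion is due to Catanese \cite{Cat91}: by Hodge theory, $2\,\ad X$
is the largest $k$ for which $\Lambda^kH^1(X,\CC)\to H^k(X,\CC)$ is non-zero.
Take for $B$ a small ball centred at $0$, and put $a=\ad{X_t}$. Since $h^{1,0}$
is constant, the Albanese maps $\alpha_t$, based at a section of $\pi$, form a
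holomorphic map $\alpha:\XX\to\Alb(\XX/B)$.

Let $F_0$ be a general fibre of the Albanese fibration of $X_0$. It lies over a
smooth point $p$ of $\alpha_0(X_0)$, and $d\alpha_0$ has rank $a$ along it.
Choose holomorphic functions $z=(z_1,\dots,z_a)$ near $p$ in $\Alb(\XX/B)$ that
restrict to coordinates on $\alpha_0(X_0)$. Then $\psi=(z\circ\alpha,\pi)$ is a
submersion near $F_0$, and $F_0$ is a compact connected component of one of its
fibres. Hence $F_0$ has a neighbourhood $T\subset\XX$ on which $\psi$ is a
trivial $C^\infty$ bundle over a ball, with fibre $F_0$.

On $T\cap X_t$ we have $\ker d\alpha_t\subset\ker d\psi$. The first space has
dimension at least $n-a$ and the second exactly $n-a$, so they are equal. The
fibres of $\psi|_T$ are compact, so they are connected components of fibres of
$\alpha$. For $t$ near $0$ they fill a non-empty open subset of $X_t$, and one
of them is thus a general fibre $F_t$ of the Albanese fibration of $X_t$. The
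inclusions $F_t\subset T$ and $X_t\subset\XX$ are homotopy equivalences, so
$\rho_{X_t}$ is isomorphic to $\pi_1(T)\to\pi_1(\XX)$.
\end{proof}

\section{Manifolds satisfying $\gd X\leq\vad X+1$}

When $\gd X=\ad X+1$, the $\Gamma$-reduction maps the general Albanese fibre
onto a curve. By Proposition \ref{siu}, the fundamental group detects curves of
genus at least two. Elliptic curves are not detected in this way, but the next
lemma shows that they give new $1$-forms on a cover of $X$.

\subsection{Fibres of elliptic type}

\begin{lem}\label{elliptic}
Let $f:X\to Y$ be a fibration such that $N=\pi_1(F)_X$ is infinite. Suppose
that every general fibre $F$ has a finite \'etale cover $F'$ with a holomorphic
map $h:F'\to E$ to an elliptic curve, such that the kernel of
$h_*:\pi_1(F')\to\pi_1(E)$ has finite image in $\pi_1(X)$. Then, after a finite
\'etale cover of $X$, the restriction $H^1(X,\CC)\to H^1(F,\CC)$ is non-zero.
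\end{lem}

\begin{rem}
When the fibres are tori, more precise results are proved in \cite[6.3]{Ko93}
and \cite[\S5]{CZ05}, and the first step below is a simple case of a reduction
used in those papers. A related statement on elliptic orbifold surfaces appears
in \cite[\S3.1]{Cl10}. The use of the $j$-invariant is classical.
\end{rem}

\begin{proof}
Put $G=\pi_1(X)$. The hypotheses are preserved by finite \'etale covers of $X$:
replace $F'$ by a component of its pull-back.

\smallskip
\emph{Choice of the cover.} The image of $\pi_1(F')$ has finite index in $N$.
Modulo a finite normal subgroup it is abelian with at most two generators. Being
finitely generated with finite commutator subgroup, it has a centre of finite
index. So $N$ has a subgroup $A\simeq\ZZ^r$ of finite index, with
$r\in\{1,2\}$. Intersecting the finitely many subgroups of that index, we may
take $A$ characteristic in $N$, hence normal in $G$.

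Replace $G$ by the kernel of its action on $A/3A$, which contains $A$, and
replace $X$ and $N$ accordingly. By Minkowski's lemma, the image of $G$ in
$\mathrm{GL}(A)$ is now torsion-free. The image of $N$ is finite, hence trivial.
Therefore
$$W:=\Hom(N,\QQ)=\Hom(A,\QQ)$$
has dimension $r$.

Shrink $U$ so that the hypothesis holds for all fibres over $U$. Let
$\Omega\subset\wtx$ be the preimage of $f^{-1}(U)$; it is the complement of a
proper analytic subset, hence connected. Regard $G$ as the deck group of $\wtx$.
A point $x\in\Omega$ lying over a fibre $F$ determines a surjection
$\pi_1(F)\to N$, hence an injection
$$\iota_x:W\longrightarrow H^1(F,\QQ).$$
These injections are locally constant in $x$, and
$\iota_{gx}=\iota_x\circ g^{-1}$ for $g\in G$. If $G$ acts trivially on $W$,
their images consist of monodromy invariant classes, and Proposition
\ref{invariant} concludes. This is the case when $r=1$, since
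$\mathrm{GL}_1(\ZZ)$ is finite.

\smallskip
\emph{Triviality of the action when $r=2$.} The pull-back of $\iota_x(W)$ to
$F'$ vanishes on $\ker h_*$. It thus lies in $h^*H^1(E,\QQ)$, and equals it for
dimension reasons. Hence $\iota_x(W_\CC)$ is the direct sum of a line of type
$(1,0)$ and its conjugate. The formula $\tau(x)=\iota_x^{-1}(H^{1,0}(F))$ defines
a $G$-equivariant map
$$\tau:\Omega\longrightarrow\PP(W_\CC)\setminus\PP(W_\RR),$$
which is holomorphic because the Hodge filtration varies holomorphically. Its
image lies in one of the two half-planes, say $\HH$. So $G$ preserves $\HH$, and
acts on $\Hom(A,\ZZ)\simeq\ZZ^2$ through $\mathrm{SL}_2(\ZZ)$.

Since $\HH$ is biholomorphic to a disc, Riemann's extension theorem and the
maximum principle extend $\tau$ to a map $\wtx\to\HH$. Its composite with the
modular function $j$ descends to the compact manifold $X$, so it is constant.
Hence $\tau$ is constant, and $G$ fixes a point of $\HH$. The image of $G$ in
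$\mathrm{SL}_2(\ZZ)$ is then finite. Being torsion-free, it is trivial.
\end{proof}

\subsection{A group-theoretic criterion}

\begin{prop}\label{criterion}
Suppose that $\ad X=\vad X=a$, and write $\rho=\rho_X:\pi_1(F)\to\pi_1(X)$. Then
$\gd X\geq a$, and:
\begin{enumerate}
\item $\gd X=a$ if and only if $\rho$ has finite image;
\item $\gd X=a+1$ if and only if $\rho$ has infinite image and some subgroup $H$
of finite index in $\pi_1(F)$ has a surjection $\varphi:H\to\Pi_g$, with
$g\geq2$ and $\rho(\ker\varphi)$ finite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi$ be a fibre of $X^0\to\Gamma^0$. Since $\Phi$ is small, the
holomorphic $1$-forms of $X$ have no periods on $\Phi$, so they vanish on it.
Thus $\Phi$ lies in a fibre of the Albanese fibration. This gives $\gd X\geq a$,
and by Theorem \ref{gred} equality holds exactly when $F$ is small. This proves
1. Assume from now on that $\rho$ has infinite image, so that $\gd X\geq a+1$.

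\smallskip
Suppose that $H$ and $\varphi$ exist. They then exist for every general fibre,
and we choose $F$ through a very general point of $X$. Let $F'\to F$ be the
cover defined by $H$. Proposition \ref{siu} gives a fibration of $F'$ onto a
curve, such that the fundamental group of a general fibre has finite image in
$\pi_1(X)$. A finite cover of such a fibre lifts to $\wtx$, so its image in $X$
is a small subvariety of dimension $n-a-1$. These subvarieties cover a non-empty
open subset of $F$, so one of them contains a very general point of $X$. Hence
$\gd X\leq a+1$.

\smallskip
Conversely, suppose that $\gd X=a+1$. A general fibre $F$ meets $X^0$, and
$F\cap X^0$ is a union of fibres $\Phi$, which are hypersurfaces of $F$. So
$\gamma_X$ induces a meromorphic map from $F$ onto a smooth curve, whose general
fibres are among the $\Phi$. A point of indeterminacy would lie on all these
fibres. As they are disjoint, the map is a fibration. By Proposition
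\ref{exact}, there are a finite \'etale cover $F'\to F$ and a fibration
$h:F'\to C$ onto a curve such that $\rho(\ker h_*)$ is finite. Since $\rho$ has
infinite image, $g(C)\geq1$. If $g(C)\geq2$ for at least one general $F$, we
take $H=\pi_1(F')$ and $\varphi=h_*$.

Otherwise Lemma \ref{elliptic} applies to the Albanese fibration. It gives a
finite \'etale cover $X'\to X$ and a holomorphic $1$-form on $X'$ with non-zero
restriction to a component $F_1$ of the preimage of a general $F$. The $1$-forms
coming from $X$ span the conormal bundle of $F_1$, which has rank $a$. Hence
$\ad{X'}\geq a+1$, contrary to $\vad X=a$.
\end{proof}

\subsection{Invariance in arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{trunc}]
Take for $B$ a ball. Then $\pi_1(X_t)=\pi_1(\XX)$, so every finite \'etale cover
of a fibre extends to a cover of $\XX$, which is again a K\"ahler family. By
Lemma \ref{move}, the Albanese dimension is constant in each of these families.
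Hence $a=\vad{X_t}$ is constant, and after replacing $\XX$ by a cover we have
$\ad{X_t}=a$ for all $t$. By Proposition \ref{criterion}, the isomorphism class
of $\rho_{X_t}$ decides whether $\gd{X_t}$ is $a$, $a+1$, or at least $a+2$.
This class is locally constant by Lemma \ref{move}.
\end{proof}

\begin{cor}
Conjecture \ref{conj} holds for a family over a connected base as soon as one
fibre $X$ satisfies $\vad X\geq\dim X-2$. In particular it holds for surfaces,
and for threefolds of any Kodaira dimension having a finite \'etale cover with
$b_1>0$.\qed
\end{cor}

\section{Threefolds of $\pi_1$-general type}

\subsection{Existence of an irregular cover}

Following \cite{CZ05}, $X$ is of \emph{$\pi_1$-general type} if $\gd X=\dim X$.
A group is \emph{almost abelian} if it has an abelian subgroup of finite index.
We use the following results only to exclude $\kappa(X)\leq0$.

\begin{theo}\label{inputs}
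\leavevmode
\begin{enumerate}
\item A non-projective compact K\"ahler manifold of $\pi_1$-general type has
$\chi(\mathcal O_X)=0$ {\rm\cite[Theorem 4.1]{Ca95}}.
\item A smooth projective threefold with $\kappa=-\infty$ is uniruled
{\rm\cite{Mi88,Mo88}}. One with $\kappa=0$ has almost abelian fundamental group
{\rm(\cite{NS95}; see also \cite{CC14})}.
\end{enumerate}
\end{theo}

\begin{prop}\label{irregular}
If a compact K\"ahler threefold $X$ is of $\pi_1$-general type but not of
general type, then $\vad X\geq1$.
\end{prop}

\begin{rem}
This is a weak consequence of the structure theorem of \cite{CZ05}, and we prove
it directly. The treatment of $\kappa\leq1$ follows the opening reductions of
that paper (\S2 and Lemmas 3.1.1 and 3.3.1).
\end{rem}

\begin{proof}
Suppose that every finite \'etale cover of $X$ has $b_1=0$. The group $\pi_1(X)$
is infinite and finitely generated, so it is not almost abelian. Nor is $X$
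uniruled, since rational curves are small. If $X$ is projective, Theorem
\ref{inputs}(2) gives $\kappa(X)\geq1$. If it is not, then $h^{2,0}\geq1$ by
Kodaira's criterion. Theorem \ref{inputs}(1) gives $h^{3,0}=1+h^{2,0}\geq2$, and
again $\kappa(X)\geq1$.

After blowing up $X$, its Iitaka fibration $f:X\to Y$ is holomorphic. Here
$\dim Y=\kappa(X)\in\{1,2\}$, and a very general fibre $F$ has $\kappa(F)=0$
\cite{Ue75}.

If $Y$ is a curve, $F$ is a K\"ahler surface with $\kappa(F)=0$, so $\pi_1(F)$
is almost abelian. Pass to the cover given by Proposition \ref{exact}. Its base
curve is $\PP^1$ because $b_1=0$, so $\pi_1(F)\to\pi_1(X)$ becomes surjective.
Then $\pi_1(X)$ is almost abelian, a contradiction.

If $Y$ is a surface, the general fibres are elliptic curves, and $\pi_1(F)_X$ is
infinite because $\gd X=3$. Lemma \ref{elliptic}, with $h=\mathrm{id}_F$, gives
a finite \'etale cover with $b_1>0$. This is again a contradiction.
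\end{proof}

\subsection{Invariance for families not of general type}

\begin{proof}[Proof of Theorem \ref{main}]
Every fibre satisfies $\gd{X_t}\leq\vad{X_t}+2$. This is clear if
$\gd{X_t}\leq2$, and it is Proposition \ref{irregular} if $\gd{X_t}=3$. Hence
$$\gd{X_t}=\min\big(\gd{X_t},\ \vad{X_t}+2\big),$$
which is locally constant by Theorem \ref{trunc}.
\end{proof}

\end{document}
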